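\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oof}{\mathcal{O}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\slot}{slot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{}

\title{On Parallel Token Swapping in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network without spare storage can rearrange its contents by exchanging items between neighboring nodes, and disjoint exchanges can run at the same time. \textsc{Parallel Token Swapping} asks for the least number of such rounds that realizes a given permutation. Aichholzer et al.\ proved that the problem is \textsf{NP}-hard on trees and asked whether it has a constant-factor approximation there. We show that it does. On every tree, regardless of its degrees, the optimum is within an absolute constant factor of congestion plus dilation, and a schedule of this length can be found in deterministic polynomial time. The same schedule is within a constant factor of the least possible number of swaps. Both guarantees extend to colored tokens, with any number of colors.
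\end{abstract}

\section{Introduction}

Many systems store exactly one item at each node of a network and must occasionally rearrange these items. When no node has room for a second item, an item advances by trading places with a neighbor. Every step forward therefore displaces another item, which may already have been where it belongs. In this work we ask how much time is lost to this interference when the network is a tree.

As an example, take a quantum processor on which two qubits can interact only if they are stored at adjacent locations. Between two layers of a circuit, the compiler has to permute the qubits by swap gates~\cite{CSU,BGS}. Gates on disjoint pairs run simultaneously. The number of layers of swaps determines the delay, and each individual swap may introduce an error, so we would like to keep both numbers small.

The problem has close relatives in \emph{packet routing}, the study of \emph{routing numbers}, and \emph{sequential token swapping}.

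In \emph{packet routing}, packets follow prescribed paths and may wait in queues. Leighton, Maggs, and Rao~\cite{LMR} proved that the optimal time is proportional to congestion plus dilation. On trees this remains true when packets may wait only at their sources~\cite{BMMS}. In both models, a packet occupies no space in the network before it departs or after it arrives. Our tokens occupy a vertex at all times.

The \emph{routing number} of a graph~\cite{ACG} is the number of rounds needed for its worst permutation. It is $\Theta(n)$ for every $n$-vertex tree. This gives little information about an individual permutation, which may need only a few rounds.

In \emph{sequential token swapping}, one minimizes the total number of swaps. Here a $2$-approximation is known for trees, see e.g.~\cite{MNORTU}, but it gives no control over how many swaps can be performed at once.

\subsection{Routing via matchings}

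Every vertex of a graph $G$ holds one token. In a \emph{round}, we choose a matching of $G$ and swap the two tokens on each of its edges. A \emph{schedule} is a sequence of rounds. It \emph{implements} the permutation $\pi$ of $V(G)$ if the token starting at $x$ ends at $\pi(x)$, for every vertex $x$.

In a tree, the token starting at $x$ must visit all of the unique path from $x$ to $\pi(x)$. This suggests three measures of difficulty. The \emph{congestion} $C(\pi)$ is the largest number of these paths that enter a single vertex. The \emph{dilation} $D(\pi)$ is the length of a longest path, and the \emph{total distance} $W(\pi)$ is the sum of their lengths. Every schedule needs at least $\max\{C(\pi),D(\pi)\}$ rounds and at least $W(\pi)/2$ swaps.

\subsection{Our results}

We prove that these lower bounds can be met simultaneously, up to absolute constant factors.

\begin{result}
\textbf{\textsc{Parallel Token Swapping}:} For every permutation $\pi$ of a tree, we compute in polynomial time a schedule with $\Oof(C(\pi)+D(\pi))$ rounds and $\Oof(W(\pi))$ swaps (Theorem~\ref{thm:main}). In particular, the problem has a constant-factor approximation on trees.
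\end{result}

\begin{result}
\textbf{\textsc{Parallel Colored Token Swapping}:} When tokens of the same color are interchangeable, we again compute a schedule that is within a constant factor of the optimum in both rounds and swaps (Theorem~\ref{thm:colored}). The factor does not depend on the number of colors. As a consequence, both problems have an $\Oof(b)$-approximation on connected graphs whose blocks have at most $b$ vertices (Corollary~\ref{cor:blocks}).
\end{result}

Aichholzer et al.~\cite[Section~6]{Aich} asked whether \textsc{Parallel Token Swapping} has an $\Oof(1)$-approximation on trees or on general graphs. Our first result settles the question for trees.

The main step is a factorization of permutations. Every cycle is a product of two reflections, but these pair up tokens that are far apart on the cycle and need not preserve congestion or dilation. We show instead that every permutation of a tree is a product of eight permutations whose cycles have a simple shape, which we call \emph{combs}, and that this loses only a constant factor in each of the three measures. A comb can be handled in one sweep towards the root, and the sweeps of different combs can be pipelined.

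\section{Preliminaries}

All constants hidden by $\Oof(\cdot)$ and $\Theta(\cdot)$ are absolute, and all algorithms are deterministic.

\paragraph*{Trees}
We fix a tree $T$ with vertex set $V$ and root it at an arbitrary vertex. The \emph{depth} $\dep(v)$ is the distance from $v$ to the root. Every vertex counts as its own ancestor and descendant. We write $T_v$ for the subtree formed by the descendants of $v$, and $\lca$ for the lowest common ancestor. The \emph{top} of a subtree is its unique vertex of minimum depth. The \emph{span} of a set of vertices is the smallest subtree containing it. For $q\in\{0,1,2\}$, we let
\[
V_q=\{v\in V \mid \dep(v)\equiv q \pmod 3\}.
\]

\paragraph*{Permutations and schedules}
We compose permutations from right to left. The cycle $(x_0\ x_1\ \cdots\ x_r)$ maps $x_j$ to $x_{j+1}$ for $j<r$, and $x_r$ to $x_0$. A cycle with fewer than two entries is the identity. Concatenating schedules implements the product of their permutations, and reversing a schedule implements the inverse. We use the following standard way of exchanging two distant tokens.

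\begin{lemma}\label{lem:transposition}
If $x$ and $y$ are the ends of a path of length $\ell\geq 1$, then the transposition $(x\ y)$ can be implemented on this path with at most $\ell+1$ rounds and $2\ell-1$ swaps.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\ell$ be the edges of the path in order, and let $N\in\{\ell+1,\ell+2\}$ be even. In round $t=1,\dots,N-1$ we swap along those of $e_t$ and $e_{N-t}$ that exist. The two indices have the same parity, so these edges are equal or disjoint. The tokens from $x$ and $y$ each traverse the whole path and share one swap. No two of the other tokens are swapped with each other. They therefore keep their order and end where they started.
\end{proof}

\section{Parallel token swapping}

In the \textsc{Parallel Token Swapping (PTS)} problem, the input is a connected graph $G$ together with a permutation $\pi$ of its vertices. We look for a schedule that implements $\pi$ in as few rounds as possible.

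\subsection{Related work}

Alon, Chung, and Graham~\cite{ACG} introduced the model and showed that $3n$ rounds suffice on every $n$-vertex tree. Zhang~\cite{Zhang} improved this to $3n/2+\Oof(\log n)$. On general graphs it is \textsf{NP}-complete to decide whether three rounds suffice~\cite{BR,KSY}, and the problem remains \textsf{NP}-hard on subdivided stars~\cite{Aich}.

Closest to our work are approximation algorithms for particular trees. Kawahara, Saitoh, and Yoshinaka~\cite{KSY} come within one round of the optimum on paths. Bansal, G\"unl\"uk, and Shapley~\cite{BGS} give a constant-factor approximation on subdivided stars, and they also study cycles and grids.

\subsection{Notation and definitions}

For a permutation $\pi$ of $V$, let $P(x)$ be the path from $x$ to $\pi(x)$, and let $|P(x)|$ be its number of edges. We set
\[
C(\pi)=\max_{v\in V}\,\bigl|\{x\neq v \mid v\in P(x)\}\bigr|,\qquad
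D(\pi)=\max_{x\in V}|P(x)|,\qquad
W(\pi)=\sum_{x\in V}|P(x)|.
\]
We write $C$, $D$, and $W$ when $\pi$ is clear. Each vertex lies on at most $C+1$ of the paths $P(x)$.

\begin{definition}
A \emph{comb} is a sequence $K=(x_0,\dots,x_r)$ of distinct vertices, with $r\geq 1$, such that the vertices $v_j=\lca(x_0,x_j)$ satisfy
\[
\dep(v_1)>\dep(v_2)>\dots>\dep(v_r).
\]
We call $x_0,\dots,x_r$ the \emph{entries} of $K$ and $(x_0\ x_1\ \cdots\ x_r)$ its \emph{cycle}. The \emph{span} of $K$ is the span of its entries, and its \emph{height} is $\max_j\dep(x_j)-\dep(v_r)$.
\end{definition}

Any two distinct vertices form a comb. In every comb we have
\begin{equation}\label{eq:comb}
\lca(x_i,x_j)=v_j\qquad\text{for all } 0\leq i<j\leq r.
\end{equation}
Indeed, for $i\geq1$ the subtree $T_{v_i}$ contains $x_0$ and $x_i$ but not $x_j$. It follows that $v_r$ is the top of the span. It also follows that every subsequence with at least two entries is again a comb, of no greater height.

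\begin{definition}
A \emph{$(c,h,w)$-comb permutation} is the product of the cycles of a family of combs such that
\begin{itemize}
\item no two combs have a common entry,
\item every vertex lies in at most $c$ of the spans,
\item every comb has height at most $h$, and
\item the numbers of edges of the spans add up to at most $w$.
\end{itemize}
It \emph{avoids} a set of vertices if no entry belongs to this set.
\end{definition}

\subsection{Lower bounds}

We first record the bounds against which our schedules will be measured.

\begin{proposition}\label{prop:lower}
Every schedule that implements $\pi$ on $T$ has at least $\max\{C,D\}$ rounds and at least $W/2$ swaps.
\end{proposition}

\begin{proof}
The token starting at $x$ must traverse every edge of $P(x)$. In one round, a token traverses at most one edge and a vertex receives at most one token. This gives the bounds $D$ and $C$. One swap accounts for two edge traversals, which gives the bound $W/2$.
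\end{proof}

\subsection{Approximability}

We begin with comb permutations that avoid every third level of the tree. These levels serve as temporary storage. Using them disturbs the tokens stored there, and we repair this at the end by running part of the schedule backwards, in the spirit of reversible computation~\cite{Bennett}. Giving each comb a starting time and then never letting it wait is an idea from direct routing~\cite{BMMS}.

\begin{lemma}\label{lem:pipeline}
Let $\sigma$ be a $(c,h,w)$-comb permutation that avoids $V_q$ for some $q\in\{0,1,2\}$. Given its combs, we can compute in polynomial time a schedule for $\sigma$ with at most $116(c+h+1)$ rounds and at most $15w$ swaps.
\end{lemma}

\begin{proof}
For bookkeeping, we put the token of each vertex $x$ into a \emph{box} $[x]$, which initially stands on $x$. We use two operations on a pair of distinct vertices. A \emph{move} exchanges the two boxes standing there, together with their contents. A \emph{trade} exchanges the contents and leaves the boxes in place. On the tokens both operations are the same transposition, and we implement it by Lemma~\ref{lem:transposition}.

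For each comb $(x_0,\dots,x_r)$, we will let $[x_0]$ trade with $[x_1],[x_2],\dots,[x_r]$ in this order, and there will be no other trades. After this, the token that started in $[x]$ is in $[\sigma(x)]$, for every vertex $x$. We then repeat all moves, but no trades, in reverse order. This returns every box to its own vertex, so the whole schedule implements $\sigma$.

\medskip\noindent\textbf{The stages of one comb.}
For an integer $i$, let $d_i=q+3i$, and let \emph{band} $i$ be the set of vertices with depth in $[d_i,d_i+3]$. Two bands are disjoint if their indices differ by at least two. For a vertex $v$, let $\lev(v)$ be the integer $i$ with $d_i\leq\dep(v)\leq d_i+2$.

Fix a comb $K=(x_0,\dots,x_r)$ and put $v_0=v_r$. For $0\leq j\leq r$, the box $[x_j]$ will climb from $x_j$ towards $v_j$. For $\lev(v_j)\leq i\leq\lev(x_j)$, define
\[
p_j(i)=
\begin{cases}
x_j & \text{if } i=\lev(x_j),\\
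\text{the ancestor of $x_j$ at depth $d_{i+1}$} & \text{otherwise.}
\end{cases}
\]
This vertex lies in band $i$ and on the path from $x_j$ to $v_j$. The comb $K$ has a \emph{stage} $i$ for each $i$ from $\max_j\lev(x_j)$ down to $\lev(v_r)$, and the stages are executed in this order. Stage $i$ has two parts.
\begin{enumerate}
\item For each $j\geq1$ with $\lev(v_j)=i$, in increasing order of $j$, we trade on $p_0(i)$ and $p_j(i)$.
\item For all $j\geq0$ with $\lev(v_j)<i\leq\lev(x_j)$ simultaneously, we move on $p_j(i)$ and $p_j(i-1)$.
\end{enumerate}

Consider a trade of the first part. The vertex $p_0(i)$ is defined because $v_j$ lies on the path from $x_0$ to $v_r$. It is either $x_0$ or an ancestor of $x_0$ strictly below $v_j$. Likewise, $p_j(i)$ is either $x_j$ or an ancestor of $x_j$ strictly below $v_j$. Since $v_j=\lca(x_0,x_j)$, these two vertices are distinct and the path between them has top $v_j$. This path lies in band $i$ and has length at most six. There are at most three trades in the stage, as $v_1,\dots,v_r$ have distinct depths.

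A move of the second part joins $p_j(i)$ to its ancestor at depth $d_i$. As $x_j\notin V_q$, its path has length between one and three. The paths of two such moves, with indices $j<j'$, are vertex-disjoint. Otherwise $x_j$ and $x_{j'}$ would have a common ancestor of depth at least $d_i$, whereas by~\eqref{eq:comb} their lowest common ancestor is $v_{j'}$, and $\lev(v_{j'})<i$.

Thus stage $i$ uses only vertices that lie both in band $i$ and in the span of $K$. We reserve $21$ rounds for its trades and $4$ rounds for its moves, and call these $25$ rounds a \emph{step}.

\medskip\noindent\textbf{Pipelining the combs.}
We assign to each comb $K$ a number $\slot(K)\in\{1,\dots,c\}$ so that combs with the same slot have disjoint spans. This is the usual greedy coloring of subtrees of a tree, cf.~\cite{Gavril}. Process the spans by nondecreasing depth of their tops. Every earlier span that meets the current one contains its top, so at most $c-1$ slots are excluded.

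Let $H=h+1$, and put $K$ into \emph{group} $m=\lfloor \lev(v_r)/H\rfloor$. Since $K$ has height at most $h$, the indices of its stages lie in $[mH,(m+2)H-2]$. We first treat all even groups together and then all odd groups together. In each of these two runs, a comb $K$ of group $m$ executes its stage $i$ in step number
\[
2\slot(K)+(m+2)H-i.
\]
Consecutive stages of a comb are executed in consecutive steps, and each run has at most $2c+2H$ steps.

Suppose that two different combs execute stages $i$ and $i'$ in the same step. If they are in different groups, then $|i-i'|\geq2$, because the groups have the same parity. If they are in the same group and have different slots, then again $|i-i'|\geq2$. In both cases their bands are disjoint. In the remaining case they have the same slot, so their spans are disjoint. Hence all stages of one step can run in parallel, and all moves of one step are vertex-disjoint.

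\medskip\noindent\textbf{Correctness.}
We claim that $[x_j]$ stands on $p_j(i)$ when stage $i$ of its comb begins, for $\lev(v_j)\leq i\leq\lev(x_j)$. An endpoint of a move either belongs to $V_q$ or is an entry from which its own box is scheduled to depart. Since $x_j\notin V_q$ and no two combs share an entry, the box $[x_j]$ is still on $x_j$ when stage $\lev(x_j)$ begins. Now suppose that it stands on $p_j(i)$ at the beginning of a stage $i>\lev(v_j)$. Trades do not displace boxes, and exactly one move of this step involves $p_j(i)$. This move takes the box to $p_j(i-1)$, and stage $i-1$ is executed in the very next step. The claim follows by induction. Therefore $[x_0]$ trades with $[x_1],\dots,[x_r]$ in this order, as required.

\medskip\noindent\textbf{Cost.}
There are at most $4(c+h+1)$ steps. Each takes $25$ rounds, and undoing its moves takes $4$ more. This gives the bound on the number of rounds.

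Let a comb have a span with $s$ edges. By~\eqref{eq:comb}, the paths from $x_j$ to $v_j$, for $0\leq j\leq r$, are edge-disjoint. So the moves of the comb use at most $2s$ swaps, and undoing them uses at most $2s$ more. Its $r\leq s$ trades use at most $11$ swaps each. Summing over all combs gives at most $15w$ swaps.
\end{proof}

Next, we remove the assumption that every third level is avoided.

\begin{lemma}\label{lem:three}
Every $(c,h,w)$-comb permutation can be written as $\sigma_0\sigma_1\sigma_2$, where $\sigma_q$ is a $(2c,h,2w)$-comb permutation that avoids $V_q$. Given the original combs, the new ones can be computed in polynomial time.
\end{lemma}

\begin{proof}
Different combs have no common entry, so we can factor each comb $K=(x_0,\dots,x_r)$ separately. Call an entry a \emph{head} if it is not in $V_0$. If $K$ has no head, we put it into $\sigma_2$.

Otherwise, read the entries cyclically and cut the sequence just before each head. Every resulting \emph{run} consists of a head followed by entries from $V_0$. The cycle of $K$ is obtained by first applying the cycles of all runs and then the cycle of the heads. Indeed, an entry that is not last in its run is sent to its successor and stays there. The last entry of a run is sent to the head of this run and then to the next head.

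Each of these cycles is trivial or is the cycle of a subsequence of $K$. In the latter case it belongs to a comb of height at most $h$ whose span is contained in that of $K$. We put the comb of the heads into $\sigma_0$, the runs with head in $V_2$ into $\sigma_1$, and the runs with head in $V_1$ into $\sigma_2$. Then $\sigma_q$ avoids $V_q$.

At most one run wraps around from $x_r$ to $x_0$. Consider two other nontrivial runs $x_i,\dots,x_j$ and $x_{i'},\dots,x_{j'}$, with $i<j<i'<j'$. All entries of the first lie in $T_{v_j}$, and no entry of the second does. Both $T_{v_j}$ and its complement are connected, so the two spans are disjoint. Hence each vertex and each edge of the span of $K$ lies in the spans of at most two runs, which gives the bounds $2c$ and $2w$.
\end{proof}

We now turn to arbitrary permutations. The next proof builds a Cartesian tree~\cite{Vuillemin} for each cycle, with a particular rule for breaking ties. It then joins the first and last leaf below each node, as in the correspondence between binary trees and noncrossing alternating trees~\cite{GGP}.

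\begin{lemma}\label{lem:eight}
Every permutation $\pi$ of $V$ is a product of eight permutations, each of which is a $(2C+2,\,2D,\,2W)$-comb permutation or the inverse of one. The factors and their combs can be computed in polynomial time.
\end{lemma}

\begin{proof}
For a vertex $x$ with $\pi(x)\neq x$, let $\mathrm{Out}(x)$ be the path from $x$ to $\lca(x,\pi(x))$, and let $\mathrm{In}(x)$ be the path from $x$ to $\lca(x,\pi^{-1}(x))$. We call these paths \emph{halves}, and distinguish them by their names even if they coincide. Each nontrivial path $P(x)$ is the edge-disjoint union of $\mathrm{Out}(x)$ and $\mathrm{In}(\pi(x))$. Therefore each half has length at most $D$, and the lengths of all halves add up to $W$. Moreover, every vertex lies on at most $C+1$ halves of each of the two kinds.

We factor each nontrivial cycle of $\pi$ into permutations of its own elements, and then multiply corresponding factors over all cycles. Fix a cycle $(u_1\ \cdots\ u_m)$ with $m\geq2$. Put $g_i=\lca(u_i,u_{i+1})$ for $1\leq i<m$, and $g_0=g_m=\lca(u_m,u_1)$. We choose the numbering so that $g_m$ has minimum depth among these vertices. Then $g_m$ is the top of the subtree $P(u_1)\cup\dots\cup P(u_m)$, and so it is an ancestor of every $u_i$.

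\medskip\noindent\textbf{A binary tree of intervals.}
For an interval $[a,b]\subseteq[1,m]$ of indices, let $t[a,b]=\lca(u_a,\dots,u_b)$. If $a<b$, this is the top of the subtree $P(u_a)\cup\dots\cup P(u_{b-1})$, and hence it equals $g_i$ for some $a\leq i<b$.

We build a binary tree whose \emph{nodes} are intervals, each labeled \emph{left} or \emph{right}. Its root is the left node $[1,m]$. A node $[a,b]$ with $a<b$ has as children the left node $[a,i]$ and the right node $[i+1,b]$, where $a\leq i<b$ and $g_i=t[a,b]$. If $[a,b]$ is a left node, we take the \emph{smallest} such $i$. If it is a right node, we take the \emph{largest}. The leaves are the intervals $[i,i]$, and we call the index $i$ left or right according to the label of its leaf.

The first index of an inner node is left, and its last index is right. The nodes that begin with a given left index form a path going up from its leaf. All of them are left nodes, except that the longest is a right node if the index is not $1$. Similarly, the nodes that end with a given right index are right nodes, except for the longest, which is a left node. Finally,
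\begin{equation}\label{eq:ends}
\text{for every node $[a,b]$, both $g_{a-1}$ and $g_b$ are ancestors of $t[a,b]$.}
\end{equation}
This holds for the root by our choice of numbering. It passes from a node to its children because we split at an index $i$ with $g_i=t[a,b]$.

\medskip\noindent\textbf{Two factors.}
For a left index $a$, let $[a,y_0],[a,y_1],\dots,[a,y_r]$ be the left nodes that begin with $a$, where $a=y_0<y_1<\dots<y_r$. Set
\[
\lambda_a=(u_{y_0}\ u_{y_1}\ \cdots\ u_{y_r}).
\]
For a right index $b$, let $[y'_0,b],[y'_1,b],\dots,[y'_s,b]$ be the right nodes that end with $b$, where $b=y'_0>y'_1>\dots>y'_s$. Set
\[
\rho_b=(u_{y'_s}\ \cdots\ u_{y'_1}\ u_{y'_0}).
\]
The indices $y_1,\dots,y_r$ are right indices, and a right index ends exactly one left node. So the cycles $\lambda_a$ are pairwise disjoint. In the same way, the cycles $\rho_b$ are pairwise disjoint. Let $\lambda$ and $\rho$ be their respective products. We claim that
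\[
(u_1\ \cdots\ u_m)=\rho\lambda.
\]
Let $1\leq i<m$, and let $[a,b]$ be the node whose children are $[a,i]$ and $[i+1,b]$.
\begin{itemize}
\item If $[a,b]$ is a left node, then it is the next left node after $[a,i]$ that begins with $a$, so $\lambda(u_i)=u_b$. Also, $[i+1,b]$ is the longest right node that ends with $b$, so $\rho(u_b)=u_{i+1}$.
\item If $[a,b]$ is a right node, then $[a,i]$ is the longest left node that begins with $a$, so $\lambda(u_i)=u_a$. Also, $[a,b]$ is the next right node after $[i+1,b]$ that ends with $b$, so $\rho(u_a)=u_{i+1}$.
\end{itemize}
Since the root is a left node, we have $\lambda(u_m)=u_1$. No right node contains the index $1$, so $\rho(u_1)=u_1$. This proves the claim.

\medskip\noindent\textbf{Turning $\lambda$ into combs.}
A cycle $\lambda_a$ need not be the cycle of a comb, so we replace its entries. For $1\leq j\leq r$, let $z_j=y_{j-1}+1$. Then $[z_j,y_j]$ is the right child of $[a,y_j]$. Taking products over all left indices $a$ with $r\geq1$, we define
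\[
\iota=\prod_a\,(u_a\ u_{y_1}),\qquad
\tau=\prod_a\ \prod_{j:\,z_j<y_j}(u_{z_j}\ u_{y_j}),\qquad
\kappa=\prod_a\,(u_{z_1}\ \cdots\ u_{z_r}).
\]
The transpositions of $\iota$ are disjoint because the cycles $\lambda_a$ are. The transpositions of $\tau$ are also disjoint. Their indices $y_j$ are distinct right indices. Their indices $z_j$ are left indices, and these are distinct because a left index begins at most one right node. Hence $\tau$ is an involution that maps every $u_{y_j}$ with $j\geq1$ to $u_{z_j}$. The cycles of $\kappa$ are thus obtained from the disjoint cycles $(u_{y_1}\ \cdots\ u_{y_r})$ by conjugation with $\tau$, and so they are disjoint as well. Since $\lambda_a=(u_a\ u_{y_1})(u_{y_1}\ \cdots\ u_{y_r})$, we obtain
\[
\lambda=\iota\,\tau\,\kappa\,\tau.
\]

Every transposition of $\iota$ or $\tau$ exchanges $u_i$ and $u_{i'}$ for some inner node $[i,i']$. By~\eqref{eq:ends}, both $\mathrm{In}(u_i)$ and $\mathrm{Out}(u_{i'})$ contain $\lca(u_i,u_{i'})$. So $(u_i,u_{i'})$ is a comb of height at most $D$ whose span is covered by these two halves. Within each of $\iota$ and $\tau$, a half is used in this way at most once.

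For $\kappa$, fix a left index $a$ with $r\geq1$ and put $v_j=t[a,y_j]=g_{y_{j-1}}$ for $1\leq j\leq r$. We show that $(u_a,u_{z_1},\dots,u_{z_r})$ is a comb with $\lca(u_a,u_{z_j})=v_j$. For $j=1$ this equation is the definition of $g_a$. Let $j\geq2$. The left node $[a,y_j]$ was split at the smallest possible index, so $v_{j-1}=t[a,y_{j-1}]$ is a proper descendant of $v_j$. The subtree $T_{v_{j-1}}$ contains $u_a$ and $u_{y_{j-1}}$. It does not contain $u_{z_j}$, because $\lca(u_{y_{j-1}},u_{z_j})=v_j$. Hence $\lca(u_a,u_{z_j})=v_j$, as claimed.

By~\eqref{eq:ends}, the path from $u_a$ to $v_r$ is contained in $\mathrm{In}(u_a)$. The path from $u_{z_j}$ to $v_j$ is exactly $\mathrm{In}(u_{z_j})$. So this comb has height at most $2D$, and its span is covered by
\[
\mathrm{In}(u_a),\ \mathrm{In}(u_{z_1}),\ \dots,\ \mathrm{In}(u_{z_r}).
\]
If $r\geq2$, the same holds for the subsequence $(u_{z_1},\dots,u_{z_r})$, which is the comb occurring in $\kappa$. A half $\mathrm{In}(x)$ is used in this way at most twice: once with $x$ in the role of $u_a$, and once with $x$ as an entry.

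All halves used above belong to elements of the cycle under consideration, so these multiplicities do not grow when we multiply over all cycles of $\pi$. In each of $\iota$, $\tau$, and $\kappa$, every vertex therefore lies in at most $2(C+1)$ spans, and the spans have at most $2W$ edges in total.

\medskip\noindent\textbf{Turning $\rho$ into combs.}
The cycles of $\rho^{-1}$ are $(u_{y'_0}\ u_{y'_1}\ \cdots\ u_{y'_s})$. The factorization of $\lambda$ used only the splitting rule, property~\eqref{eq:ends}, and the facts that a right index ends at most one left node and a left index begins at most one right node. These are unchanged if we reverse the order of the indices and exchange left with right and $\mathrm{In}$ with $\mathrm{Out}$. The same argument thus writes $\rho^{-1}$ as a product of four $(2C+2,2D,2W)$-comb permutations. Inverting this product and appending the four factors of $\lambda$ completes the proof.
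\end{proof}

The three lemmas combine to give our main theorem.

\begin{theorem}\label{thm:main}
Given a tree and a permutation $\pi$ of its vertices, we can compute in polynomial time a schedule that implements $\pi$ with $\Oof(C+D)$ rounds and $\Oof(W)$ swaps. In particular, the optimal number of rounds is $\Theta(C+D)$, and \textsc{Parallel Token Swapping} has a constant-factor approximation on trees.
\end{theorem}

\begin{proof}
For the identity we return the empty schedule. Otherwise $C,D\geq1$. By Lemmas~\ref{lem:eight} and~\ref{lem:three}, we can write $\pi$ as a product of $24$ permutations. Each of them, or its inverse, is a $(4C+4,2D,4W)$-comb permutation that avoids one of $V_0$, $V_1$, and $V_2$. We apply Lemma~\ref{lem:pipeline} to each, reverse the schedule where an inverse is needed, and concatenate. The result has at most $24\cdot116\,(4C+2D+5)$ rounds and at most $24\cdot 60\,W$ swaps. The remaining statements follow from Proposition~\ref{prop:lower}.
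\end{proof}

\section{Parallel colored token swapping}

So far, every token had a prescribed destination. In the \textsc{Parallel Colored Token Swapping (PCTS)} problem, we are given two vertex colorings $\alpha$ and $\beta$ of a connected graph. They need not be proper, and each color occurs equally often in both. A permutation $\pi$ is \emph{admissible} if $\beta(\pi(x))=\alpha(x)$ for all $x$. We look for a schedule that implements some admissible permutation in as few rounds as possible. This includes the case in which only some tokens have destinations, since all other tokens can be given one common color.

\subsection{Related work}

The sequential version was studied by Yamanaka et al.~\cite{Yam}. Miltzow et al.~\cite{MNORTU} approximate it by first assigning tokens to destinations with a minimum-cost matching and then solving the resulting uncolored instance. The parallel version was considered in~\cite{KSY,BGS}. We also begin by choosing an assignment, but we have to control its congestion, dilation, and total distance at the same time.

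\subsection{Notation and definitions}

For a vertex $v$ other than the root, let $e_v$ be the edge to its parent. The \emph{surplus} of a color $k$ below $v$ is
\[
s_k(v)=|\{x\in T_v\mid\alpha(x)=k\}|-|\{x\in T_v\mid\beta(x)=k\}|,
\]
and we put $S(e_v)=\sum_k|s_k(v)|$. We define
\[
C^*=\frac12\max_{v\in V}\sum_{e\ni v}S(e),\qquad
D^*=\min_{\pi\text{ admissible}}D(\pi),\qquad
W^*=\sum_{e\in E(T)}S(e).
\]
All three numbers can be computed in polynomial time. For $D^*$, we test for each distance bound whether the tokens can be perfectly matched to destinations of their color within this distance.

For a permutation $\pi$, let $n_\pi(e)$ be the number of paths $P(x)$ that contain the edge $e$. A permutation sends equally many tokens across $e$ in the two directions. Therefore
\begin{equation}\label{eq:edges}
C(\pi)=\frac12\max_{v\in V}\sum_{e\ni v}n_\pi(e)
\qquad\text{and}\qquad
W(\pi)=\sum_{e\in E(T)}n_\pi(e).
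\end{equation}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower-colored}
Every schedule that implements an admissible permutation has at least $\max\{C^*,D^*\}$ rounds and at least $W^*/2$ swaps.
\end{proposition}

\begin{proof}
An admissible permutation $\pi$ sends at least $|s_k(v)|$ tokens of color $k$ across $e_v$, so $n_\pi(e)\geq S(e)$ for every edge $e$. By~\eqref{eq:edges} we have $C(\pi)\geq C^*$ and $W(\pi)\geq W^*$, and $D(\pi)\geq D^*$ holds by definition. Now apply Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Approximability}

We show that a single admissible permutation comes close to all three bounds.

\begin{lemma}\label{lem:assignment}
We can compute in polynomial time an admissible permutation $\pi$ with $C(\pi)\leq5C^*$, $D(\pi)\leq4D^*$, and $W(\pi)\leq3W^*$.
\end{lemma}

\begin{proof}
If $D^*=0$, we take the identity. So let $d=D^*\geq1$. We regard each vertex $x$ as holding two \emph{items}, a \emph{source} of color $\alpha(x)$ and a \emph{target} of color $\beta(x)$. We have to match sources to targets of the same color.

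\medskip\noindent\textbf{Cutting the tree.}
Partition the edges $e_v$ into $d$ classes according to $\dep(v)$ modulo $d$. For one of the classes, the values $S(e)$ add up to at most $W^*/d$. We delete this class and call the resulting components \emph{pieces}. Every vertex of a piece is at distance at most $d-1$ from its top.

Let $Q$ be a piece whose top $q$ is not the root. Then $Q$ contains all descendants of $q$ at distance at most $d-1$. The piece that contains the parent of $q$ is the \emph{parent piece} of $Q$. For each color $k$ with $s_k(q)>0$, we \emph{mark} $s_k(q)$ sources of color $k$ in $Q$. There are enough of them: an admissible permutation of dilation $d$ sends at least $s_k(q)$ tokens of color $k$ out of $T_q$, and each of these starts within distance $d-1$ of $q$. Symmetrically, if $s_k(q)<0$, we mark $|s_k(q)|$ targets of color $k$ in $Q$. Thus $Q$ contains exactly $S(e_q)$ marked items. We mark nothing in the piece of the root.

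\medskip\noindent\textbf{The assignment.}
Assign every unmarked item to its own piece and every marked item to the parent piece. Each piece $Q$ is assigned equally many sources and targets of each color $k$. Indeed, let $q$ be its top, and read $s_k(q)$ as $0$ if $q$ is the root. Among the items in $Q$ and the marked items of its child pieces, the number of sources of color $k$ minus the number of targets of color $k$ is $s_k(q)$. Removing the marked items of $Q$ brings this difference to zero.

For each piece and color, we match the assigned sources to the assigned targets so that the total distance is minimum. No two paths of one such matching use an edge in opposite directions, since exchanging their targets would decrease the total distance. Together, the matchings define an admissible permutation $\pi$. All items assigned to a piece are within distance $2d-1$ of its top, so $D(\pi)\leq4d$.

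\medskip\noindent\textbf{Congestion and total distance.}
Let $v$ be a vertex other than the root, and let $Q$ be its piece. Let $a_k(v)$ be the number of marked items of color $k$ in $Q\cap T_v$, and let $a(v)=\sum_k a_k(v)$. We claim that
\begin{equation}\label{eq:load}
n_\pi(e_v)\leq S(e_v)+2a(v).
\end{equation}
For a piece other than $Q$ and its parent piece, the assigned items lie all inside or all outside $T_v$. So its matchings do not use $e_v$. The parent piece, if it exists, is assigned exactly $a_k(v)$ items of color $k$ in $T_v$. Hence at most $a_k(v)$ of its paths of color $k$ use $e_v$. The paths of color $k$ in the matching of $Q$ use $e_v$ in one direction only, and the net number of all paths of color $k$ that leave $T_v$ is $s_k(v)$. So at most $|s_k(v)|+a_k(v)$ paths of this matching use $e_v$. Summing over the colors proves~\eqref{eq:load}.

There are at most $W^*/d$ marked items, and each is counted in $a(v)$ for at most $d$ vertices $v$. By~\eqref{eq:edges} and~\eqref{eq:load}, we get $W(\pi)\leq3W^*$.

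Finally, fix any vertex $v$. Every edge has $S(e)\leq2C^*$, so every piece contains at most $2C^*$ marked items. In particular, $a(v)\leq2C^*$ if $v$ is not the root. The sum of $a(u)$ over the children $u$ of $v$ is also at most $2C^*$. To see this, note that the children either all lie in the piece of $v$ or are all tops of pieces. In the first case, the sum counts distinct marked items of one piece. In the second case, $a(u)=S(e_u)$ for every child $u$. Therefore~\eqref{eq:load} gives
\[
\sum_{e\ni v}n_\pi(e)\leq2C^*+2\,(2C^*+2C^*)=10\,C^*,
\]
and $C(\pi)\leq5C^*$ follows from~\eqref{eq:edges}.
\end{proof}

\begin{theorem}\label{thm:colored}
Given an instance of \textsc{Parallel Colored Token Swapping} on a tree, we can compute in polynomial time a schedule with $\Oof(C^*+D^*)$ rounds and $\Oof(W^*)$ swaps. Both numbers are within an absolute constant factor of their respective minima.
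\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main} to the permutation of Lemma~\ref{lem:assignment} and compare with Proposition~\ref{prop:lower-colored}.
\end{proof}

The approximation carries over to graphs that are assembled from small parts in a tree-like way. Recall that a \emph{block} of a graph is a maximal connected subgraph that has no cut vertex of its own.

\begin{corollary}\label{cor:blocks}
\textsc{PTS} and \textsc{PCTS} have a polynomial-time $\Oof(b)$-approximation on connected graphs in which every block has at most $b$ vertices.
\end{corollary}

\begin{proof}
It suffices to treat \textsc{PCTS}. Fix a root of the input graph $G$, and for each block $B$ let $t_B$ be its vertex closest to the root. Since $B-t_B$ is connected, $B$ has a spanning tree in which $t_B$ is a leaf. The union of these trees is a spanning tree $T$ of $G$. We run the algorithm of Theorem~\ref{thm:colored} on $T$.

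Suppose that an optimal schedule on $G$ has $R$ rounds and implements $\pi$. We bound the congestion and dilation of $\pi$ in $T$. The ends of an edge of $G$ are at distance less than $b$ in $T$, so $D(\pi)\leq bR$.

Consider a token whose path in $T$ enters a vertex $v$. If the path ends in $v$, or if its two edges at $v$ lie in different blocks, then the token also enters $v$ in the schedule on $G$. There are at most $R$ such tokens. Otherwise both edges lie in one block $B$, and then $v\neq t_B$. Only one block containing $v$ has this property. The token has to traverse an edge of this block in the schedule on $G$, and at most $bR$ tokens do so. Hence $C(\pi)\leq(b+1)R$. It follows that $C^*+D^*=\Oof(bR)$ on $T$, as needed.
\end{proof}

\section{Conclusion and future work}

On trees, the lack of spare storage costs only a constant factor: congestion and dilation determine the number of rounds, as they do in packet routing. We made no attempt to optimize this factor, and the ratio given by the proof of Theorem~\ref{thm:main} is about $3\cdot10^4$. It would be interesting to find the smallest constant $\gamma$ such that $\gamma(C+D)$ rounds always suffice, and to determine the best ratio achievable in polynomial time.

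We do not address the question of Aichholzer et al.\ for general graphs, where congestion and dilation alone are not enough. Rotating the tokens of an $n$-vertex cycle by one position has congestion and dilation one. However, the signed distances traveled by the tokens add up to zero, and each of them is congruent to $1$ modulo $n$. So some token travels at least $n-1$ steps. An extension of our approach to cacti, or to graphs of bounded treewidth and arbitrary degree, would have to take this obstruction into account.

\end{document}
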